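\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{fullpage}

\newcommand{\eps}{\epsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\myparagraph}[1]{\medskip\noindent{\bf #1\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Active Testing of Unions of Intervals by Counting Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An active tester receives unlabeled examples from a distribution $D$ and pays only for the labels that it requests. Balcan, Blais, Blum, and Yang, who introduced this model, proved that unions of $d$ intervals can be tested with $O(1/\eps^4)$ labels over any distribution, known or unknown, and that $O(\sqrt d/\eps^5)$ unlabeled examples are enough when $D$ is uniform. Their proof characterizes the class by noise sensitivity over the uniform distribution, and then reduces other distributions to that case.

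We give a short and elementary proof of their theorem. The tester sorts its sample and estimates the number of runs of positive labels. A leave-one-out count shows that a function far from the class produces too many runs. The argument treats all distributions at once, and its only tools are the inequalities of Markov and Chebyshev. It also gives better bounds: $O(1/\eps^3)$ labels, from $O(d/\eps)$ unlabeled examples in general and from $O(\sqrt d/\eps^2)$ when $D$ is known.
\end{abstract}

\section{Introduction}

Before paying for the labels needed to learn with a hypothesis class, one would like to know whether the class fits the data at all. Property testing offers a way to find out~\cite{GGR98}. For the test to be useful in this role, it should ask only for labels that a learner could obtain: a laboratory can analyze any specimen that has been collected, but not one that an algorithm has imagined. The \emph{active testing} model of Balcan, Blais, Blum, and Yang~\cite{BBBY12} imposes this restriction by confining queries to a polynomial-sized unlabeled sample.

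The leading result of that paper concerns unions of $d$ intervals on the line. Learning this class takes $\Omega(d)$ labels. Balcan et al.\ showed that it can be tested with $O(1/\eps^4)$ labels, whatever the value of $d$ and whatever the distribution, and that over the uniform distribution the unlabeled sample need only have size $O(\sqrt d/\eps^5)$~\cite[Theorem~3.1]{BBBY12}. In this work we give a simpler proof of both parts of that theorem. (The other results of~\cite{BBBY12}, on linear threshold functions, disjoint unions, and testing dimension, are independent of it and are not treated here.)

\subsection{Our Results}

We analyze a single tester, which makes $O(1/\eps^3)$ non-adaptive queries. It uses $O(d/\eps)$ unlabeled examples when the distribution is unknown, and $O(\sqrt d/\eps^2)$ when it is known (Theorem~\ref{thm:main}). The proof has two ideas.

\myparagraph{Counting runs.}
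Sort a sample and read its labels from left to right. A union of $d$ intervals yields at most $d$ runs of $1$s. For the converse, consider the rule that predicts the label of a point by copying the label of the sample point to its left. If there are few runs, then this rule is nearly a union of $d$ intervals. But few runs also means few leave-one-out mistakes, since the rule errs only where the label changes. A function that is far from the class is therefore unlikely to produce few runs.

This count replaces the main work in~\cite{BBBY12}, where the function is smoothed by convolution and rounded, and each boundary of the result is charged to an integral of the local noise sensitivity. Since the count uses only the order of the points, it also removes the reduction to the uniform distribution. There is no distribution function to estimate, no appeal to uniform convergence, and no need to split point masses.

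\myparagraph{Simulating the points that are not queried.}
To estimate the number of runs, the tester marks sample points at random and queries only adjacent pairs of marked points. The unmarked points serve only to determine which pairs are adjacent. When the distribution is known, the tester can generate them itself. This gives the $\sqrt d$ bound with no change to the analysis.

\subsection{Related Work}

{\bf Testing unions of intervals.}
Kearns and Ron~\cite{KR00} studied the relaxed problem in which the tester need only reject functions far from unions of $d/\eps$ intervals. After~\cite{BBBY12}, Kothari, Nayyeri, O'Donnell, and Wu~\cite{KNOW14} obtained $O(1/\eps^{3.5})$ queries over the uniform distribution, as the one-dimensional case of testing surface area. Their method, sharpened by Neeman~\cite{Nee14}, rounds the smoothed function at a random threshold and combines the coarea formula with a gradient bound. Canonne et al.~\cite{CGGKW17} gave a different proof for the discrete line, using $\tilde O(1/\eps^7)$ queries, by a reduction to support size estimation. Blum and Hu~\cite{BH18} gave a tolerant tester, and reduced the unlabeled sample needed for non-tolerant testing over an unknown distribution to $O(\frac d\eps\log\frac1\eps)$. The approach of~\cite{BBBY12} has also been extended to piecewise functions~\cite{HY18} and to distribution-robust testing~\cite{CFHS26}. We have not found the bounds of Theorem~\ref{thm:main} in earlier work.

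\myparagraph{Sources of the ideas.}
Three ingredients come from~\cite{BBBY12}: comparing the labels of nearby points, deleting the lightest intervals to remove a small excess, and obtaining $\sqrt d$ from a birthday effect. The sorted label string is the object studied by Ferreira Pinto Jr.\ and Harms~\cite{FH23} under the name \emph{parity trace}. Rejecting when a fully labeled sample has too many runs is the standard one-sided test, for which $O(d/\eps)$ labels suffice (see~\cite{CGGKW17,FH23}). What we need in addition is a multiplicative gap in the number of runs, so that an estimate is enough.

Run counts as test statistics go back to Wald and Wolfowitz~\cite{WW40}. Our prediction rule is a one-sided nearest neighbor rule~\cite{CH67}, and leave-one-out arguments are a classical tool in learning theory; see, e.g.,~\cite{HLW94}. Blum and Hu~\cite{BH18} observed, in their separate study of nearest neighbor classifiers, that the error of such a rule can be estimated by querying pairs of neighbors.

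\section{The Active Property Testing Model}

Throughout, $d\ge1$ is an integer, $0<\eps\le1$, $D$ is an arbitrary probability distribution on $[0,1]$, and all functions are measurable. For $f,g:[0,1]\to\{0,1\}$ and a class $\calP$ of such functions, write
\[
\dist_D(f,g)=\Pr_{x\sim D}[f(x)\ne g(x)]
\qquad\text{and}\qquad
\dist_D(f,\calP)=\inf_{g\in\calP}\dist_D(f,g).
\]

\begin{definition}[\cite{BBBY12}]
An \emph{$s$-sample, $q$-query $\eps$-tester} for $\calP$ over $D$ is given $s$ independent unlabeled examples from $D$ and may request the value of $f$ on at most $q$ of them. With probability at least $\frac23$, it must accept if $f\in\calP$ and reject if $\dist_D(f,\calP)\ge\eps$.
\end{definition}

For unions of $d$ intervals, the tester is \emph{active} if $s$ is polynomial in $d$ and $1/\eps$, and \emph{passive} if $q=s$. When $D$ is \emph{known}, as the uniform distribution is, the tester can also generate points from $D$ with its own randomness. It may not query these points.

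\section{Testing Unions of Intervals}

Let $\calI_d$ be the class of functions $f:[0,1]\to\{0,1\}$ for which $f^{-1}(1)$ is a union of at most $d$ intervals. We allow intervals of any type. Requiring them to be closed, as in~\cite{BBBY12}, does not change $\dist_D(f,\calI_d)$, since every interval is an increasing union of closed ones.

\begin{theorem}
\label{thm:main}
Over every distribution $D$, known or unknown, $\calI_d$ has an $\eps$-tester that makes $O(1/\eps^3)$ non-adaptive queries on $O(d/\eps)$ unlabeled examples. If $D$ is known, and in particular if it is uniform, the same query bound holds with $O(\sqrt d/\eps^2)$ unlabeled examples.
\end{theorem}

We first show that the number of runs separates the two cases, and then estimate it.

\begin{definition}
Fix $f$, and let $S$ be a sequence of $m$ points of $[0,1]$. Sort them as $y_1\le\dots\le y_m$, keeping equal points in their original order. The \emph{label string} of $S$ is $\ell_0\ell_1\cdots\ell_m$, where $\ell_0=0$ and $\ell_j=f(y_j)$ for $j\ge1$. A position $j\ge 1$ is a \emph{change} if $\ell_{j-1}\ne\ell_j$, and a \emph{rise} if $(\ell_{j-1},\ell_j)=(0,1)$. We write $R(S)$ for the number of rises, which is also the number of maximal runs of $1$s.
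\end{definition}

The first change is a rise, as is every second change after it, so there are at most $2R(S)$ changes. Adding one point to $S$ inserts one symbol into the string, which increases $R(S)$ by at most $1$.

\begin{proposition}
\label{prop:few}
If $f\in\calI_d$, then $R(S)\le d$ for every $S$.
\end{proposition}

\begin{proof}
Points from different runs of $1$s have a point labeled $0$ between them, so they lie in different intervals of $f$.
\end{proof}

The main step is the following approximate converse.

\begin{lemma}
\label{lem:many}
If $\dist_D(f,\calI_d)\ge\eps$, then
\[
\Pr_{S\sim D^m}\big[R(S)\le(1+\tfrac\eps2)d\big]\le\frac{10d}{\eps(m+1)}.
\]
\end{lemma}

\begin{proof}
Let $k=(1+\frac\eps2)d$, and let $\alpha$ be the probability to be bounded. Define $g_S(x)=f(y)$, where $y$ is the largest point of $S$ with $y\le x$, and set $g_S(x)=0$ if there is no such point. Then $g_S$ is a union of $R(S)$ disjoint intervals, one for each run of $1$s. If $d<R(S)\le k$, the $R(S)-d$ lightest of these have total $D$-mass at most $(R(S)-d)/R(S)\le\frac\eps2$, and deleting them leaves a member of $\calI_d$. If $R(S)\le d$, there is nothing to delete. By the triangle inequality,
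\begin{equation}
\label{eq:far}
R(S)\le k\quad\Longrightarrow\quad\dist_D(f,g_S)\ge\tfrac\eps2 .
\end{equation}

Now draw $T=(x_1,\dots,x_{m+1})\sim D^{m+1}$, and let $T_i$ be $T$ with its $i$th entry left out. Call $i$ \emph{bad} if
\[
R(T_i)\le k\qquad\text{and}\qquad g_{T_i}(x_i)\ne f(x_i).
\]
Since $T_i\sim D^m$ and $x_i$ is independent of $T_i$, \eqref{eq:far} shows that each $i$ is bad with probability at least $\alpha\eps/2$.

On the other hand, there are never more than $5d$ bad indices. Indeed, suppose that $i$ is bad. Then $x_i$ does not occur in $T_i$, because $g_{T_i}$ agrees with $f$ on $T_i$. So $g_{T_i}(x_i)$ is the symbol just before that of $x_i$ in the label string of $T$, and the position of $x_i$ is a change. Moreover, $R(T)\le R(T_i)+1\le k+1$, so this string has at most $2(k+1)\le5d$ changes.

Taking the expected number of bad indices gives $(m+1)\,\alpha\eps/2\le5d$.
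\end{proof}

It remains to distinguish $R(S)\le d$ from $R(S)>(1+\frac\eps2)d$. Two queries reveal whether a position is a rise, so we can do this by sampling positions.

\begin{quote}
{\sc Runs Tester}( $f$, $d$, $\eps$ )\\
Parameters: $m=\lceil100d/\eps\rceil$, \ $p=\min\{1,\,20/(\eps\sqrt d)\}$.
\begin{enumerate}
\setlength{\itemsep}{1pt}
\item Draw $S\sim D^m$ and sort it.
\item Mark each of the positions $0,1,\dots,m$ independently with probability $p$.
\item For every $j$ such that $j-1$ and $j$ are both marked, query $\ell_{j-1}$ and $\ell_j$ (the value $\ell_0=0$ needs no query). Let $Z$ be the number of such $j$ that are rises.
\item {\bf Accept} iff $Z/p^2\le(1+\frac\eps4)d$.
\end{enumerate}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $S$ and write $R=R(S)$. Two rises cannot be consecutive, so the pairs $\{j-1,j\}$ belonging to different rises are disjoint. Hence $Z$ is binomial with parameters $R$ and $p^2$. The estimate $Z/p^2$ has mean $R$, and
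\[
\Var[Z/p^2]=R\,\frac{1-p^2}{p^2}\le\frac{\eps^2dR}{400}.
\]
(When $p=1$, the variance is zero.)

If $R\le d$, the tester rejects only if the estimate exceeds its mean by at least $\eps d/4$. By Chebyshev's inequality, this has probability at most $16/400$. If $R>(1+\frac\eps2)d$, the tester accepts only if the estimate falls below its mean by at least
\[
R-(1+\tfrac\eps4)d\ \ge\ R\Big(1-\frac{1+\eps/4}{1+\eps/2}\Big)\ \ge\ \frac{\eps R}6 ,
\]
which has probability at most $36d/(400R)\le0.09$. By Proposition~\ref{prop:few}, the first case always holds when $f\in\calI_d$. By Lemma~\ref{lem:many}, the second holds with probability at least $0.9$ when $\dist_D(f,\calI_d)\ge\eps$. The tester therefore errs with probability at most $0.19$. It uses $m=O(d/\eps)$ unlabeled examples, and its expected number of queries is at most $2mp^2=O(1/\eps^3)$.

\myparagraph{Fewer unlabeled examples for a known distribution:}
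When $D$ is known, perform Steps~1 and~2 in the opposite order. First mark the indices $0,1,\dots,m$ independently with probability $p$. For $i=1,\dots,m$, let $x_i$ be a fresh unlabeled example if $i$ is marked, and otherwise generate $x_i\sim D$ internally. Then sort $S=(x_1,\dots,x_m)$, with each point keeping its mark.

Whatever the marks are, $S$ has distribution $D^m$, so $S$ and the marks are independent. The sorting permutation depends only on $S$. Given $S$, the sorted positions are thus still marked independently with probability $p$, and the analysis above applies unchanged. Step~3 queries only marked points, which are all real examples. The expected number of real examples is $mp=O(\sqrt d/\eps^2)$.

\myparagraph{Worst-case bounds:}
In either version, stop and reject if more than $20mp$ points are marked or if Step~3 would make more than $40mp^2$ queries. By Markov's inequality, each of these events has probability at most $0.05$. The stated bounds now hold on every execution, and the error probability is at most $0.29<\frac13$.
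\end{proof}

Requesting the label of every real example gives a passive tester with $O(\sqrt d/\eps^2)$ samples over any known distribution. For the uniform distribution, the dependence on $d$ matches the $\Omega(\sqrt d)$ lower bound of Kearns and Ron~\cite{KR00}.

\section{Conclusions}

Unions of intervals can be tested with few labels because one quantity, the number of runs in a sorted sample, controls both the number of intervals in a hypothesis and its leave-one-out error, and can be estimated from adjacent pairs. None of this depends on the distribution. We have not shown that the exponents of $1/\eps$ in Theorem~\ref{thm:main} are optimal, and it would be interesting to determine the right ones. It is also natural to ask whether a leave-one-out argument can replace smoothing in the testing of surface area in higher dimensions.

\end{document}
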